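\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\DeclareMathOperator{\lm}{lm}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sn}{\mathcal S_{n}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\ps}{\par\smallskip}

\begin{document}

\title{Perpetuants: a proof by one division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \name{Kraft} and \name{Procesi} on a basis of the perpetuants, Theorem~\ref{basis}, and with it of the dimension formula of \name{Stroh}. We divide a generating function of the $U$-invariants by a single product of linear forms. The coefficients of the remainder are a basis of the decomposable elements, and the theorem can be read off from their shape. The method also gives the result over the integers.
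\end{abstract}

\maketitle

\section*{Introduction}
\emph{Perpetuants} (Definition~\ref{perp}) owe their name to \name{Sylvester} \cite{Syl82}. They correspond to those covariants of a binary form which cannot be built from covariants of lower degree, however large the order of the form is taken.

In present-day terms one considers the kernel $S$ of the derivation $\D=\sum_{i\geq1}a_{i-1}\,\partial/\partial a_i$ of $\CC[a_0,a_1,\ldots]$ and asks for a minimal system of generators of this algebra. The number of generators is given by a formula which was guessed by \name{MacMahon} and established by \name{Stroh}.

\begin{theorem*}[\cite{Str90}]
For $n\geq3$, the dimensions of the spaces of perpetuants of degree $n$ and weight $g=0,1,2,\ldots$ have the generating function
$$
\frac{x^{2^{n-1}-1}}{(1-x^2)(1-x^3)\cdots(1-x^n)}.
$$
In degree $2$ the generating function is $x^2/(1-x^2)$, and in degree $1$ it is $1$.
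\end{theorem*}

The main theorem of \name{Kraft} and \name{Procesi} \cite[Theorem~4.9]{KP21} names the generators. In degree $n$ the algebra $S$ has a natural basis $U_{k_2,\ldots,k_n}$, given by the coefficients of \name{Stroh}'s \emph{potenziante}. The theorem says that one obtains a basis of perpetuants by keeping the elements whose index is, entry by entry, at least $(0,2^{n-4},\ldots,2,1,1)$.

Their proof uses the potenziante to set up a duality with symmetric functions. For each $h\leq n/2$ they find the orthogonal of the products of degrees $h$ and $n-h$, which consists of the multiples of an irreducible symmetric function $p_h$; the case $h=n/2$ requires its own definition and a count of signs. They obtain the degree and the leading exponent of $\prod_hp_h$ from sums of binomial coefficients, separately for odd and even $n$. Finally they choose a complement and dualize back.
\ps
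We replace these steps by three observations.
\begin{enumerate}
\item The decomposable elements are spanned by the \emph{values} of the potenziante on a certain union $Z$ of hyperplanes. This lets us stay inside $S$, without dualizing tensors or orthogonal spaces.
\item The equation $q$ of $Z$ is the product of \emph{all} nonempty subsums of $n-1$ independent variables. If its factors are never sorted by size, its symmetry, degree and leading monomial are immediate. The $p_h$, the binomial sums and the parity cases disappear.
\item The coefficients of the \emph{remainder} of the potenziante modulo $q$ are a basis of the decomposable elements, in reduced echelon form with respect to the $U_{k_2,\ldots,k_n}$. The perpetuants are the basis elements which are not pivots.
\end{enumerate}
The proof assumes only the fundamental theorem on symmetric polynomials and unique factorization. \name{Stroh}'s formula is a consequence.
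\ps
The objects in the proof are not new. The potenziante and the role of its vanishing subsums are due to \name{Stroh}, whose argument was reworked by \name{Cayley} \cite[Arts.~53--56, 65--71]{Cay93}. From \cite{KP21} we take the proof of Proposition~\ref{Ubasis} and the idea of comparing lexicographic leading monomials, and Proposition~\ref{dec} is the counterpart, inside $S$, of the orthogonality statement proved there. As we recall them, \name{MacMahon}'s accounts \cite{Mac95, Mac11} already use \name{Stroh}'s relation to eliminate monomials, and arrive at the same list of perpetuants in the notation of section~\ref{nonunit}; we have not checked this against the originals, and nothing below depends on it. For several binary forms see \name{Grace} \cite{Gra03} and \name{Wood} \cite{Woo04}.

\subsection*{Organization of the paper}
Section~1 contains the definitions.
\ps
The whole proof is in sections~2 and~3. The first describes $S$ and its decomposable elements by means of the potenziante, and the second carries out the division.
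\ps
Section~4 is not needed for the proof. It gives examples, the translation into \name{MacMahon}'s notation, and the version over $\ZZ$.

\section{The classical setting}
\subsection{\texorpdfstring{$U$}{U}-invariants and weight}
Let $R:=\CC[a_0,a_1,\ldots]$, and let $R_{n,g}$ be the span of the monomials $a_{h_1}\cdots a_{h_n}$ with $h_1+\cdots+h_n=g$. Its elements have \emph{degree} $n$ and \emph{weight} $g$. The derivation $\D$, with $\D a_0=0$ and $\D a_i=a_{i-1}$ for $i>0$, sends $R_{n,g}$ to $R_{n,g-1}$. So its kernel, the algebra of \emph{$U$-invariants}, is bigraded:
$$
S:=\ker\D=\bigoplus_{n,g\geq0}S_{n,g},\qquad S_{n,g}:=S\cap R_{n,g}.
$$

\subsection{Decomposable elements}
Let $I\subset S$ be the sum of the $S_{n,g}$ with $n>0$. The elements of $I^2$ are called \emph{decomposable}. In degree $n$ and weight $g$ they form the space
\begin{equation}\label{I2}
(I^2)_{n,g}=\sum_{0<h<n}\ \sum_{0\leq j\leq g}S_{h,j}\cdot S_{n-h,g-j}.
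\end{equation}

\begin{definition}\label{perp}
A \emph{perpetuant} is an element of $I\setminus I^2$. A \emph{space of perpetuants} of degree $n>0$ and weight $g$ is a complement of $(I^2)_{n,g}$ in $S_{n,g}$.
\end{definition}

Bases of such spaces, one for each pair $(n,g)$, together form a minimal system of generators of $S$.

\section{Stroh's potenziante and its values}
\subsection{The potenziante}
Put $A(t):=\sum_{i\geq0}a_it^i$. The \emph{potenziante} $\pi_{n,g}$ is the part of degree $g$ in $\lambda_1,\ldots,\lambda_n$ of the product $A(\lambda_1)\cdots A(\lambda_n)$:
$$
\pi_{n,g}(\lambda):=\sum_{r_1+\cdots+r_n=g}\lambda_1^{r_1}\cdots\lambda_n^{r_n}\,a_{r_1}\cdots a_{r_n}.
$$
We view it as a polynomial map $\CC^n\to R_{n,g}$. Being symmetric, it has a unique expansion in the elementary symmetric functions $e_j$ of the $\lambda_i$:
\begin{equation}\label{expand}
\pi_{n,g}=\sum_{k_1+2k_2+\cdots+nk_n=g}e_1^{k_1}\cdots e_n^{k_n}\,\tilde U_{k_1,\ldots,k_n},
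\qquad \tilde U_{k_1,\ldots,k_n}\in R_{n,g}.
\end{equation}
For $\bk=(k_2,\ldots,k_n)\in\NN^{n-1}$ we write
$$
U_{\bk}:=\tilde U_{0,k_2,\ldots,k_n},\qquad e^{\bk}:=e_2^{k_2}\cdots e_n^{k_n},\qquad |\bk|:=2k_2+\cdots+nk_n.
$$
These are the elements $U_{k_2,\ldots,k_n}$ of \cite{KP21}. For $n=1$ the index is empty and the element is $a_0$.

\begin{proposition}\label{Ubasis}
The $U_{\bk}$ with $\bk\in\NN^{n-1}$ and $|\bk|=g$ are a basis of $S_{n,g}$.
\end{proposition}

\begin{proof}
If $\pi_{n,g}$ is expanded in the monomial symmetric functions, its coefficients are the monomials $a_{h_1}\cdots a_{h_n}$ of $R_{n,g}$, each taken once. Passing to \eqref{expand} is an invertible change of basis, so the $\tilde U_{k_1,\ldots,k_n}$ are a basis of $R_{n,g}$ too.

From $\D A(t)=tA(t)$ we get $\D\pi_{n,g}=e_1\pi_{n,g-1}$, where $\pi_{n,-1}=0$. Comparing coefficients gives $\D U_{\bk}=0$, and $\D\tilde U_{k_1,\bk}=\tilde U_{k_1-1,\bk}$ for $k_1>0$. Thus $\D$ kills the $U_{\bk}$ and sends the other basis elements to linearly independent elements.
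\end{proof}

\subsection{Vanishing subsums}
From now on the potenziante and the $e_j$ are restricted to the hyperplane
$$
H_n:=\{\lambda\in\CC^n\mid\lambda_1+\cdots+\lambda_n=0\},
$$
where \eqref{expand} becomes
\begin{equation}\label{onH}
\pi_{n,g}=\sum_{|\bk|=g}e^{\bk}\,U_{\bk}.
\end{equation}
Every monic polynomial splits into linear factors, so $(e_2,\ldots,e_n)$ maps $H_n$ onto $\CC^{n-1}$. Hence the $e^{\bk}$ are linearly independent functions on $H_n$.

Write $\lambda_T:=\sum_{i\in T}\lambda_i$, and define
$$
Z:=\{\lambda\in H_n\mid\lambda_T=0\text{ for some }\emptyset\neq T\subsetneq\{1,\ldots,n\}\}.
$$
(Today these hyperplanes are known as the resonance arrangement, cf.~\cite{PR20}.)

\begin{lemma}\label{values}
Let $f_1,\ldots,f_N$ be linearly independent complex functions on a set $X$, and let $w_1,\ldots,w_N$ be elements of a vector space. Then the values of $\sum_if_iw_i$ on $X$ have the same span as the $w_i$.
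\end{lemma}

\begin{proof}
The vectors $(f_1(x),\ldots,f_N(x))$, $x\in X$, satisfy no common nontrivial linear equation, so they span $\CC^N$.
\end{proof}

\begin{proposition}\label{dec}
The values of $\pi_{n,g}$ on $Z$ span $(I^2)_{n,g}$.
\end{proposition}

\begin{proof}
The set $Z$ is the union of the subspaces $H_h\times H_{n-h}$, $0<h<n$, and of their images under permutations of the coordinates. Permutations do not change the value of $\pi_{n,g}$. For $(\lambda',\lambda'')\in H_h\times H_{n-h}$, cut the product $A(\lambda_1)\cdots A(\lambda_n)$ after $h$ factors and apply \eqref{onH} to both parts:
$$
\pi_{n,g}(\lambda',\lambda'')=\sum_{|\bk'|+|\bk''|=g}e^{\bk'}(\lambda')\,e^{\bk''}(\lambda'')\;U_{\bk'}U_{\bk''},
$$
where $\bk'\in\NN^{h-1}$ and $\bk''\in\NN^{n-h-1}$. As $\lambda'$ and $\lambda''$ vary independently, the functions $e^{\bk'}(\lambda')e^{\bk''}(\lambda'')$ are linearly independent. By Lemma~\ref{values} the values on $H_h\times H_{n-h}$ have the same span as the products $U_{\bk'}U_{\bk''}$. By Proposition~\ref{Ubasis} this span is $\sum_jS_{h,j}\cdot S_{n-h,g-j}$. Summing over $h$ gives \eqref{I2}.
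\end{proof}

\section{Division and the basis of perpetuants}
\subsection{The function \texorpdfstring{$q$}{q}}
Let $n\geq3$. We use $\lambda_1,\ldots,\lambda_{n-1}$ as coordinates on $H_n$ and put
$$
\Sigma:=\CC[e_2,\ldots,e_n]\subset\CC[\lambda_1,\ldots,\lambda_{n-1}].
$$
A polynomial function on $H_n$ which is invariant under the symmetric group $\Sn$ belongs to $\Sigma$: extend it to a polynomial on $\CC^n$ and average over $\Sn$. Define
$$
q:=\prod_{\emptyset\neq T\subseteq\{1,\ldots,n-1\}}\lambda_T,\qquad\text{so that}\quad\deg q=2^{n-1}-1.
$$

\begin{lemma}\label{ideal}
We have $q\in\Sigma$, and the elements of $\Sigma$ vanishing on $Z$ are exactly those of $q\Sigma$.
\end{lemma}

\begin{proof}
If $\{1,\ldots,n\}$ is split into two nonempty parts $T$ and $T'$, then $\lambda_T=-\lambda_{T'}$ on $H_n$, and exactly one of the parts omits $n$. So $q$ has one factor for each splitting. It follows that $Z$ is the zero set of $q$, and that every permutation sends $q$ to $\pm q$. The sign is a character of $\Sn$. Since $n\geq3$, the transposition $(1\,2)$ just permutes the factors of $q$. All transpositions are conjugate, so the character is trivial and $q\in\Sigma$.

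If $F\in\Sigma$ vanishes on $Z$, it is divisible by each factor of $q$. These are pairwise non-proportional linear forms, so $F/q$ is a polynomial. It is symmetric, hence lies in $\Sigma$.
\end{proof}

\subsection{Leading monomials}
Let $\lm(F)$ be the largest monomial occurring in a nonzero polynomial $F$, for the lexicographic order with $\lambda_1>\cdots>\lambda_{n-1}$. Then $\lm(FG)=\lm(F)\lm(G)$. Define $\bnu=(\nu_2,\ldots,\nu_n)$ by
$$
\nu_2:=0,\qquad\nu_j:=2^{n-1-j}\quad(2<j<n),\qquad\nu_n:=1.
$$
Thus $\bnu=(0,1)$ for $n=3$, $\bnu=(0,1,1)$ for $n=4$, and $\bnu=(0,2^{n-4},\ldots,2,1,1)$ for larger $n$.

\begin{lemma}\label{lead}
The monomials $\lm(e^{\bk})$ are pairwise distinct, and $\lm(q)=\lm(e^{\bnu})$.
\end{lemma}

\begin{proof}
Let $e'_j$ be the elementary symmetric functions of $\lambda_1,\ldots,\lambda_{n-1}$, with $e'_n=0$. As $\lambda_n=-e'_1$, we have $e_j=e'_j-e'_1e'_{j-1}$. Therefore
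$$
\lm(e_j)=\lambda_1\cdot(\lambda_1\lambda_2\cdots\lambda_{j-1})\qquad(2\leq j\leq n),
$$
with coefficient $-1$, and so
$$
\lm(e^{\bk})=\lambda_1^{2(k_2+\cdots+k_n)}\prod_{i=2}^{n-1}\lambda_i^{k_{i+1}+\cdots+k_n}.
$$
This monomial determines $\bk$. We have $\nu_2=0$ and $\nu_{i+1}+\cdots+\nu_n=2^{n-1-i}$ for $2\leq i<n$, so $\lm(e^{\bnu})=\prod_{i=1}^{n-1}\lambda_i^{2^{n-1-i}}$. This is also $\lm(q)$, because $\lm(\lambda_T)=\lambda_{\min T}$ and exactly $2^{n-1-i}$ subsets of $\{1,\ldots,n-1\}$ have minimum $i$.
\end{proof}

\subsection{The division}
Order the $e^{\bk}$ by their leading monomials. By Lemma~\ref{lead} this is a total order, compatible with multiplication, and the expansion of $q\in\Sigma$ in the $e^{\bk}$ reads
\begin{equation}\label{qlead}
q=\pm\,e^{\bnu}+\text{lower terms of the same degree}.
\end{equation}
Write $\bk\succeq\bnu$ if $k_j\geq\nu_j$ for all $j$, that is, if the monomial $e^{\bnu}$ divides $e^{\bk}$.

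\begin{lemma}\label{division}
The restrictions to $Z$ of the $e^{\bk}$ with $\bk\nsucceq\bnu$ are linearly independent. For every $\bl\succeq\bnu$ there are constants $c_{\bl,\bk}$ such that
\begin{equation}\label{rem}
e^{\bl}=\sum_{\bk\nsucceq\bnu,\ |\bk|=|\bl|}c_{\bl,\bk}\,e^{\bk}\qquad\text{on }Z.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero element of $\Sigma$ which vanishes on $Z$ lies in $q\Sigma$, by Lemma~\ref{ideal}. By \eqref{qlead} its highest term is divisible by $e^{\bnu}$, which proves the first claim.

For $\bl\succeq\bnu$, the relation $q\,e^{\bl-\bnu}=0$ on $Z$ expresses $e^{\bl}$ by lower monomials of the same degree. There are finitely many monomials of this degree, so repeating the step ends in \eqref{rem}.
\end{proof}

The right-hand side of \eqref{rem} is the remainder of $e^{\bl}$ on division by $q$. It is now enough to take the remainder of the potenziante. Part~(1) below is the theorem of \name{Kraft} and \name{Procesi}.

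\begin{theorem}\label{basis}
Let $n\geq3$ and $g\geq0$, and let $\bk,\bl$ run through the elements of $\NN^{n-1}$ with $|\bk|=|\bl|=g$.
\begin{enumerate}
\item The $U_{\bl}$ with $\bl\succeq\bnu$ are a basis of a space of perpetuants of degree $n$ and weight $g$.
\item The space $(I^2)_{n,g}$ of decomposable elements has the basis
$$
W_{\bk}:=U_{\bk}+\sum_{\bl\succeq\bnu}c_{\bl,\bk}\,U_{\bl},\qquad\bk\nsucceq\bnu.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Substituting \eqref{rem} into \eqref{onH} gives
$$
\pi_{n,g}=\sum_{\bk\nsucceq\bnu}e^{\bk}\,W_{\bk}\qquad\text{on }Z.
$$
The $e^{\bk}$ in this sum are linearly independent on $Z$. By Lemma~\ref{values} the $W_{\bk}$ have the same span as $\pi_{n,g}(Z)$, and by Proposition~\ref{dec} this span is $(I^2)_{n,g}$.

The $W_{\bk}$ with $\bk\nsucceq\bnu$ and the $U_{\bl}$ with $\bl\succeq\bnu$ together are a basis of $S_{n,g}$, since they arise from the basis of Proposition~\ref{Ubasis} by adding multiples of these $U_{\bl}$ to the other basis elements. Both assertions follow.
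\end{proof}

\subsection{Stroh's formula}
For $n\geq3$ the indices $\bl\succeq\bnu$ are the $\bnu+\bk$ with $\bk\in\NN^{n-1}$, and $|\bnu|=\deg q=2^{n-1}-1$. So Theorem~\ref{basis} gives
$$
\sum_{g\geq0}\dim\bigl(S_{n,g}/(I^2)_{n,g}\bigr)\,x^g=\sum_{\bk\in\NN^{n-1}}x^{|\bnu|+|\bk|}=\frac{x^{2^{n-1}-1}}{(1-x^2)\cdots(1-x^n)}.
$$
The two remaining degrees follow from Proposition~\ref{Ubasis}. In degree $1$ the only basis element is $a_0$. In degree $2$ there is one basis element $U_k$ in each even weight $2k$, and the decomposable elements are the scalar multiples of $U_0=a_0^2$. The generating functions are therefore $1$ and $x^2/(1-x^2)$. This proves the theorem stated in the introduction.

\section{Examples and complements}
\subsection{Small degrees}
For $n=3$ we have $q=-e_3$, and for $n=4$ we have $q=e_3e_4$. In both cases all $c_{\bl,\bk}$ vanish and $W_{\bk}=U_{\bk}$. The first perpetuant of degree $3$ is $U_{0,1}=a_1^3-3a_0a_1a_2+3a_0^2a_3$.

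For $n=5$ we have
$$
q=e_5\,(e_3^2e_4-e_2e_3e_5+e_5^2).
$$
Indeed, $e_5$ vanishes on $H_1\times H_4$. The second factor vanishes on $H_2\times H_3$, where $(e_2,e_3,e_4,e_5)$ has the form $(u+v,w,uv,uw)$. So the product is a multiple of $q$, and it has the same degree and leading coefficient as $q$. In weight $15$ the only relation \eqref{rem} is $e_3^2e_4e_5=e_2e_3e_5^2-e_5^3$. Hence $U_{0,2,1,1}$ is a perpetuant, and the decomposable elements are spanned by
$$
U_{1,1,0,2}+U_{0,2,1,1},\qquad U_{0,0,0,3}-U_{0,2,1,1}
$$
and the $U_{\bk}$ of weight $15$ other than these three.

\subsection{Non-unitary symmetric functions}\label{nonunit}
The following substitution goes back to \name{MacMahon} \cite{Mac84}. Put $A(t)=a_0\prod_{s=1}^N(1+x_st)$ with $N\geq g$, which leaves $a_0,\ldots,a_g$ algebraically independent. On $H_n$ we get
$$
A(\lambda_1)\cdots A(\lambda_n)=a_0^n\prod_{s=1}^N(1+e_2x_s^2+\cdots+e_nx_s^n).
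$$
So for $|\bk|=g$ the element $U_{\bk}$ is $a_0^n$ times the monomial symmetric function of the $x_s$ whose partition has $k_j$ parts equal to $j$. The perpetuants $U_{\bnu}$ of degrees $3,4,5,6$ correspond to the partitions $(3)$, $(4\,3)$, $(5\,4\,3^2)$ and $(6\,5\,4^2\,3^4)$.

\subsection{Integer coefficients}
Let $S_\ZZ:=S\cap\ZZ[a_0,a_1,\ldots]$ and $I_\ZZ:=I\cap S_\ZZ$. It is noted in \cite{KP21} that the $U_{\bk}$ are a $\ZZ$-basis of $S_\ZZ$. The division shows that, moreover, no denominators are needed to write an element of $S_\ZZ$ as a polynomial in the chosen perpetuants.

\begin{proposition}
In the notation of Theorem~\ref{basis}, the $W_{\bk}$ are a $\ZZ$-basis of $(I_\ZZ^2)_{n,g}$, and the $U_{\bl}$ with $\bl\succeq\bnu$ are a $\ZZ$-basis of a complement of this group in $(S_\ZZ)_{n,g}$.
\end{proposition}

\begin{proof}
The change of basis in Proposition~\ref{Ubasis} is invertible over $\ZZ$, so that proposition describes $\ker\D$ over $\ZZ$ and over every field. The $e^{\bk}$ have distinct leading monomials, with coefficients $\pm1$. Subtracting leading terms one after another shows that $q\in\ZZ[e_2,\ldots,e_n]$, and then \eqref{qlead} shows that the $c_{\bl,\bk}$ are integers. So the $W_{\bk}$ and the $U_{\bl}$ together are a $\ZZ$-basis of $(S_\ZZ)_{n,g}$. By Theorem~\ref{basis}, the group $(I_\ZZ^2)_{n,g}$ is contained in the direct summand $L$ generated by the $W_{\bk}$.

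Now reduce modulo a prime $p$ and work over an algebraic closure $K$ of $\ZZ/p\ZZ$, with $\Sigma=K[e_2,\ldots,e_n]$. We already know that $q\in\Sigma$. The only other step of sections~2 and~3 which used characteristic zero is the conclusion $F/q\in\Sigma$ in Lemma~\ref{ideal}. It remains true: the polynomial $F/q$ is integral over $\Sigma$ because the $\lambda_i$ are, it lies in the fraction field of $\Sigma$, and the polynomial ring $\Sigma$ is integrally closed. Hence Theorem~\ref{basis} holds over $K$, and the products $U_{\bk'}U_{\bk''}$ span $L\otimes K$. So the finitely generated group $L/(I_\ZZ^2)_{n,g}$ vanishes modulo every prime, and is zero.
\end{proof}

\end{document}
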